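# Multiplicity and Entropy of Anisotropic Varifolds: Failure of the Endpoint Michael–Simon Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicity of an $m$-dimensional varifold with finite mass and finite first variation lies in weak $L^{m/(m-1)}$. For anisotropic energies satisfying the rank condition (AC1), De Philippis, Gennaioli, Pigati, and Rindler recently proved a weak $L^p$ bound for some $p>1$ and asked whether their estimate reaches $p=m/(m-1)$. We show that it does not, even for integral varifolds that are stationary away from their boundary. For all $m\ge2$, $d\ge m+15$, and $p>1+1/(d-m-14)$, we construct a smooth integrand satisfying (AC1) and a stationary integral varifold in $\mathbb R^d$ whose multiplicity is not locally in weak $L^p$. The varifold is carried by a Lipschitz graph with finitely many tangent planes. As an application, we determine the orders of Rényi entropy that are controlled by the first variation for all integrands satisfying (AC1).

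## I. Introduction

### A. Background and Motivation

The inequality of Allard [1] and Michael and Simon [2] bounds the size of an $m$-dimensional surface by its first variation. For a varifold $V$ of finite mass with real multiplicity $\theta$, it has the scale-invariant form [3]

$$\|\theta\|_{m/(m-1),\infty}\le C\,\|\delta V\| . \tag{1}$$

The exponent in (1) is the Sobolev exponent of $\mathbb R^m$, whatever the dimension of the surrounding space. We call (1) the *endpoint* inequality.

The classical proofs use the monotonicity formula, which is not available when area is replaced by an energy that depends on the tangent plane. Anisotropic inequalities were therefore found only recently:

- De Philippis and Pigati [5] treated surfaces in $\mathbb R^3$ and energies close to area.
- Firester and Tsiamis [6] treated energies close to area in all dimensions, and convex energies of hypersurfaces.
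- De Philippis, Gennaioli, Pigati, and Rindler [7] treated all energies satisfying the first half, (AC1), of the atomic condition of [4].

The Michael–Simon inequality of [7] bounds the mass of a varifold with $\theta\ge1$. The entropy argument behind it also bounds $\theta$ in weak $L^p$ for some $p>1$ that depends on the energy. Whether this bound extends to $p=m/(m-1)$ is posed as an open question in [7, Remark 1.5]. We know of no published answer.

### B. Contributions

We prove that the anisotropic version of (1) is false under (AC1) in $\mathbb R^d$ whenever $m\ge2$ and $d\ge2m+14$. In particular, it fails for surfaces in $\mathbb R^{18}$. Moreover, an exponent that is valid for all such energies in $\mathbb R^d$ cannot exceed $1+1/(d-m-14)$. Thus, no exponent $p>1$ depending on $m$ alone is valid.

The question in [7] is asked for a general class of matrix-valued measures. The stress of a varifold is a very special member of this class: at each point, it is a multiple of a projection that is determined by the tangent plane. Our counterexamples respect this structure. They are also exactly stationary and have integer multiplicities. The main step is a lifting procedure that turns concentrating planar vector fields into a stationary graph.

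Our integrands do not satisfy the second half of the atomic condition, and we make no claim about convex energies of hypersurfaces (see Remark 13).

### C. Notation

Calligraphic letters stand for sets. We write $\mathscr H^m$ for Hausdorff measure, $\mathscr L^2$ for planar Lebesgue measure, and $\operatorname{co}$ for the convex hull. For matrices, $A:B\triangleq\operatorname{tr}(A^{\mathrm T}B)$ and $\|A\|^2\triangleq A:A$. The Jacobian matrix of a map $u$ is $Du$. An $m$-plane in $\mathbb R^d$ is identified with the orthogonal projection $P$ onto it, the set of these projections is $\mathcal G$, and $P^\perp\triangleq I-P$. We put

$$\mathcal Q\triangleq[0,1]^2,\qquad R\triangleq\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

A *perturbation* is a continuous map on $\mathbb R^2$ that has compact support in the interior of $\mathcal Q$ and is affine on each triangle of some finite triangulation of $\mathcal Q$.

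### D. Organization of the Paper

Section II states the known bounds and outlines our approach. Section III constructs integrands with prescribed stress on finitely many planes. Section IV constructs the planar fields, which are lifted to a stationary graph in Section V. The consequences for the endpoint inequality and for entropy are drawn in Section VI. Four technical proofs are deferred to the appendices.

## II. Previous Work and Motivation

### A. The Rank Condition and Higher Integrability

A (rectifiable) *varifold* $V=(\mathcal M,\theta)$ consists of a countably $m$-rectifiable Borel set $\mathcal M\subseteq\mathbb R^d$ and a multiplicity $\theta>0$ that is locally integrable with respect to $\mathscr H^m|_{\mathcal M}$. It is *integral* if $\theta$ is integer valued. We write

$$|V|\triangleq\int_{\mathcal M}\theta\,\mathrm d\mathscr H^m,\qquad \|\theta\|_{p,\infty}\triangleq\sup_{s>0}\,s\,\mathscr H^m(\{\theta\ge s\})^{1/p}.$$

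An *integrand* is a $C^1$ function $F\colon\mathcal G\to(0,\infty)$. Let $P_z$ denote the approximate tangent plane of $\mathcal M$ at $z$. The first variation of the energy $\int F(P_z)\theta\,\mathrm d\mathscr H^m$ along $Z\in C_c^1(\mathbb R^d;\mathbb R^d)$ is [4, Lemma A.2]

$$\delta_FV(Z)=\int_{\mathcal M}B_F(P_z):DZ(z)\,\theta(z)\,\mathrm d\mathscr H^m(z) \tag{2}$$

with the *stress*

$$B_F(P)\triangleq F(P)P+2P^\perp\nabla F(P)P . \tag{3}$$

Here, $\nabla F$ is the gradient of any $C^1$ extension of $F$ to the symmetric matrices. We let $\|\delta_FV\|$ be the supremum of (2) over all $Z$ with $\sup\|Z\|\le1$. The varifold is *stationary* if $\delta_FV=0$.

*Definition 1:* An integrand $F$ satisfies (AC1) if every matrix in $\operatorname{co}\{B_F(P):P\in\mathcal G\}$ has rank at least $m$.

The following statement is [7, Th. 1.4], applied to varifolds with the scale $r=|V|/\|\delta_FV\|$. We need it only in Section VI-B.

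*Theorem 2 ([7]):* Let $F$ satisfy (AC1). There exist $p_F>1$ and $C_F<\infty$ such that every varifold with $|V|=1$ and $\|\delta_FV\|<\infty$ satisfies $\|\delta_FV\|>0$ and

$$\|\theta\|_{p_F,\infty}\le C_F\,\|\delta_FV\|^{m(p_F-1)/p_F}. \tag{4}$$

For $p_F=m/(m-1)$, the bound (4) would be the anisotropic version of (1). There is evidence for this exponent in related settings. It occurs in Serre's inequality for positive semidefinite matrix fields [8], and all smaller exponents occur in the perturbative regime of [9].

### B. Our Approach

The construction has three steps.

1. We find a planar map $u$ with $k$ components whose gradient stays in a convex cone of matrices of rank two, but concentrates. One lamination amplifies $k-1$ components by a factor $\tau$ on an area fraction of order $1/\tau$. After $k$ laminations, all components are amplified by $\tau^{k-1}$ on a fraction of order $\tau^{-k}$.
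2. We fold the plane in thirteen additional coordinates, so that the creases balance the jumps of the multiplicity.
3. We add $k$ further coordinates in which the graph is flat, and we use the rotated gradients of $u$ as the stress in these directions. This enforces (AC1), no matter how large the other stresses are.

The first step uses laminates as in Müller and Šverák [10], arranged in a staircase as in Faraco [11]. A related loss of integrability appears in an example of Csörnyei and Jones for Lipschitz curves, reported in [12]. Stationary graphs were studied through differential inclusions in [13], [14]. The closest construction is that of Hirsch and Tione [14], who obtain degenerate stationary graphs with multiplicity for polyconvex integrands that are not required to be nonnegative. Our integrands, in contrast, are positive and satisfy (AC1) on all of $\mathcal G$. In the second step, we solve edge equations one vertex at a time, a device known from isometric embeddings of polyhedra into spaces of indefinite signature [15].

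## III. Integrands with Prescribed Stress

By (3), the normalized stress $B_F(P)/F(P)$ always has the following form.

*Definition 3:* A matrix $B\in\mathbb R^{d\times d}$ is an *oblique projection over* $P\in\mathcal G$ if $BP=B$ and $PB=P$.

Conversely, finitely many oblique projections can be realized as stresses without losing the rank condition.

*Lemma 4:* Let $P_1,\dots,P_n\in\mathcal G$ be distinct, and let $B_i$ be an oblique projection over $P_i$. Assume that every matrix in

$$\mathcal K\triangleq\operatorname{co}\big(\mathcal G\cup\{B_1,\dots,B_n\}\big)$$

has rank at least $m$. For each $\varepsilon\in(0,1)$, there exists $\eta>0$ with the following property. For all $\beta_1,\dots,\beta_n\in(1-\eta,1+\eta)$, there is a $C^\infty$ integrand $F$ such that:

1. $F$ satisfies (AC1) and $|F-1|\le\varepsilon$.
2. $B_F(P_i)=\beta_iB_i$ for all $i$.

*Proof:* The proof is given in Appendix A. ∎

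The factors $\beta_i$ will only be used to make the multiplicities integers.

## IV. Concentration in the Plane

### A. A Cone of Matrices of Rank Two

Fix $k\ge2$. Let $\xi_j\in\mathbb R^2$, $0\le j\le k$, be the unit vector at angle $j\pi/k$. Let $\zeta_j$, $1\le j\le k$, be the unit vector at angle $(j-\frac12)\pi/k$. Denoting the $j$th row of $X$ by $X_j$, we define the open convex cone

$$\mathcal C\triangleq\{X\in\mathbb R^{k\times2}: X_j\xi_{j-1}>0\text{ and }X_j\xi_j>0\text{ for all }j\}.$$

Up to sign, each nonzero $\xi\in\mathbb R^2$ is a nonnegative combination of $\xi_{j-1}$ and $\xi_j$ for some $j$. Hence, $X\xi\neq0$ for $X\in\mathcal C$, and every matrix in $\mathcal C$ has rank two.

Let $U\in\mathcal C$ be the matrix with rows $\zeta_j^{\mathrm T}$. Since the doubled angles of the $\zeta_j$ are equally spaced on the circle, $U^{\mathrm T}U=\frac k2I$. We define the linear maps

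$$\varrho(X)\triangleq\tfrac1k\,U:X,\qquad T(X)\triangleq\tfrac2k\,R^{\mathrm T}U^{\mathrm T}X .$$

Then $\varrho(U)=1$ and $T(U)=R^{\mathrm T}$. Furthermore, $\varrho>0$ on $\mathcal C$ because $\zeta_j$ is a positive combination of $\xi_{j-1}$ and $\xi_j$. For any $2\times2$ matrix $M$, the skew-symmetric part of $R^{\mathrm T}M$ is $\frac12(\operatorname{tr}M)R^{\mathrm T}$. Therefore,

$$\tfrac12\big(T(X)-T(X)^{\mathrm T}\big)=\varrho(X)R^{\mathrm T}. \tag{5}$$

### B. Attainable Area Fractions

*Definition 5:* For $X,X'\in\mathcal C$, let $\gamma(X,X')$ be the supremum of

$$\mathscr L^2(\{x\in\mathcal Q:X+D\phi(x)=X'\})$$

over all perturbations $\phi\colon\mathbb R^2\to\mathbb R^k$ with $X+D\phi\in\mathcal C$ almost everywhere.

*Lemma 6:* Let $X,X',X''\in\mathcal C$.

1. $\gamma(\Delta X,\Delta X')=\gamma(X,X')$ for each diagonal matrix $\Delta$ with positive diagonal entries.
2. $\gamma(X,X'')\ge\gamma(X,X')\,\gamma(X',X'')$.
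3. If $X'-X''$ has rank one and $X=\eta X'+(1-\eta)X''$ with $\eta\in(0,1)$, then $\gamma(X,X')\ge\eta$.
4. $\gamma(X,X')>0$.

*Proof:* The proof is given in Appendix B. ∎

### C. The Basic Cell

*Theorem 7:* Let $p>k/(k-1)$. There exist an integer $t\ge2$, a perturbation $\phi$, and disjoint closed axis-parallel squares $\mathcal Q_1,\dots,\mathcal Q_N$ in the interior of $\mathcal Q$, of total area $\alpha$, such that $u_1(x)\triangleq Ux+\phi(x)$ satisfies:

1. $Du_1\in\mathcal C$ almost everywhere.
2. $Du_1=tU$ in a neighborhood of each $\mathcal Q_i$.
3. $\alpha t<1<\alpha t^p$.

*Proof:* Fix $j$. The number $(R\zeta_j)\cdot\xi_l=\sin\big((l-j+\frac12)\pi/k\big)$ is positive for $l\ge j$ and negative for $l<j$. Let $M^{(j)}$ be the matrix whose $j$th row is $\zeta_j^{\mathrm T}$ and whose $i$th row is $\operatorname{sgn}(i-j)(R\zeta_j)^{\mathrm T}$ for $i\ne j$. Then $M^{(j)}\in\mathcal C$.

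Let $\Delta_j(s)$ be the diagonal matrix with $j$th diagonal entry $1$ and all other diagonal entries $s$. The matrices $\Delta_j(s)M^{(j)}$, $s>0$, belong to $\mathcal C$, depend affinely on $s$, and have differences of rank one. For $\tau\ge2$, we obtain

$$\begin{aligned}
\gamma(U,\Delta_j(\tau)U)&\overset{(a)}{\ge}\gamma(U,M^{(j)})\,\gamma\big(M^{(j)},\Delta_j(\tau)M^{(j)}\big)\,\gamma(M^{(j)},U)\\
&\overset{(b)}{\ge}\frac{\gamma(U,M^{(j)})\,\gamma(M^{(j)},U)}{2\tau-1}\overset{(c)}{\ge}\frac c\tau
\end{aligned}$$

with $c>0$ depending only on $k$. Here, $(a)$ uses Properties 1 and 2 of Lemma 6, $(b)$ uses Property 3 with $s=\tau$ and $s=\frac12$, and $(c)$ uses Property 4.

Since $\Delta_1(\tau)\cdots\Delta_k(\tau)=\tau^{k-1}I$, Properties 1 and 2 of Lemma 6 now give

$$\gamma(U,tU)\ge(c/\tau)^k\qquad\text{for }t\triangleq\tau^{k-1}.$$

Choose an admissible $\phi$ for which $\{Du_1=tU\}$ has area greater than $\frac12(c/\tau)^k$. Up to a null set, this set is a finite union of open triangles. These triangles contain finitely many disjoint closed axis-parallel squares of total area $\alpha\ge\frac12(c/\tau)^k$. Thus, $\alpha t^p\ge\frac12c^k\tau^{(k-1)p-k}$, which exceeds $1$ for a sufficiently large integer $\tau$.

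Finally, $\int_{\mathcal Q}\varrho(Du_1)=1$ because $\int D\phi=0$. The integrand is positive, equals $t$ on the squares, and equals $1$ near $\partial\mathcal Q$. Hence, $\alpha t<1$. ∎

## V. Stationary Graphs

Throughout this section, $t$, $\alpha$, $\phi$, $u_1$, and $\mathcal Q_i$ are as in Theorem 7, and $\mathcal R\triangleq\mathcal Q\setminus\bigcup_i\mathcal Q_i$.

### A. Lifting the Basic Cell

The next lemma provides the height function $w_1$ of the graph and a potential $y_1$ for the stress in the height directions.

*Lemma 8:* For each $\varepsilon>0$, there exist perturbations $w_1,y_1\colon\mathbb R^2\to\mathbb R^{13}$, vanishing outside $\mathcal R$, such that:

1. Almost everywhere, $\|Dw_1\|\le\varepsilon$ and
$$T(Du_1)+(Dw_1)^{\mathrm T}Dy_1=\varrho(Du_1)R^{\mathrm T}. \tag{6}$$
2. There are a finite set $\mathcal W\subseteq\mathbb R^{13\times2}$ and, for each $W\in\mathcal W$, matrices $X_W\in\mathcal C$ and $Y_W\in\mathbb R^{13\times2}$ with the following property. At almost every point, $W\triangleq Dw_1$ belongs to $\mathcal W$, and for some integer $l\ge0$,
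$$(Du_1,Dy_1)=t^l(X_W,Y_W). \tag{7}$$

*Proof:* The proof is given in Appendix C. ∎

Equation (6) will make the normalized stress an oblique projection. Equation (7) will make it a function of the tangent plane.

### B. Iteration

*Lemma 9:* There exist an $\varepsilon$-Lipschitz map $w\colon\mathbb R^2\to\mathbb R^{13}$ and maps $u,y\in W^{1,1}_{\mathrm{loc}}$ such that:

1. The maps $w$, $y$, and $u-Ux$ have compact support in the interior of $\mathcal Q$.
2. Relations (6) and (7) hold almost everywhere with $(u,w,y)$ in place of $(u_1,w_1,y_1)$, with the same $\mathcal W$, $X_W$, and $Y_W$.
3. For each $L\in\mathbb N$, the exponent in (7) satisfies $l\ge L$ on a subset of $\mathcal Q$ of area at least $\alpha^L$.

*Proof:* Let $\sigma_i(x)=r_ix+b_i$, $r_i>0$, map $\mathcal Q$ onto $\mathcal Q_i$. For a word $\omega=(i_1,\dots,i_L)$ of length $|\omega|=L\ge0$, let $\sigma_\omega\triangleq\sigma_{i_1}\circ\dots\circ\sigma_{i_L}$ and $r_\omega\triangleq r_{i_1}\cdots r_{i_L}$. We define

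$$\begin{gathered}
w\triangleq\sum_\omega r_\omega\,w_1\circ\sigma_\omega^{-1},\qquad y\triangleq\sum_\omega t^{|\omega|}r_\omega\,y_1\circ\sigma_\omega^{-1},\\
u\triangleq Ux+\sum_\omega t^{|\omega|}r_\omega\,\phi\circ\sigma_\omega^{-1}.
\end{gathered}\tag{8}$$

We have $\sum_{|\omega|=L}r_\omega^2=\alpha^L$. Hence, the sets $\sigma_\omega(\mathcal R)$, which are pairwise disjoint, cover $\mathcal Q$ up to a null set. By disjointness, the partial sums of $w$ are $\varepsilon$-Lipschitz and converge uniformly. In the other two series, the words of length $L$ contribute $O((\alpha t)^L)$ in the $W^{1,1}$ norm. These series converge because $\alpha t<1$. Property 1 follows.

On $\sigma_\omega(\mathcal R)$, only $\omega$ and its prefixes contribute to (8). A proper prefix of length $j$ contributes $t^j(t-1)U$ to $Du$ and nothing to $Dw$ or $Dy$. Summing over $j$, we find that almost everywhere on $\sigma_\omega(\mathcal R)$,

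$$Dw=Dw_1\circ\sigma_\omega^{-1},\qquad(Du,Dy)=t^{|\omega|}(Du_1,Dy_1)\circ\sigma_\omega^{-1}.$$

Since (6) is linear in $(Du_1,Dy_1)$, Property 2 follows. Moreover, $l\ge L$ almost everywhere on $\bigcup_{|\omega|=L}\sigma_\omega(\mathcal Q)$, which gives Property 3. ∎

### C. The Graph and Its Stress

Let $m\ge2$ and $d\triangleq m+k+13$. We write $\mathbb R^d=\mathbb R^2\times\mathbb R^{13}\times\mathbb R^{m-2}\times\mathbb R^k$ and define $\Phi\colon\mathbb R^2\times\mathbb R^{m-2}\to\mathbb R^d$ by

$$\Phi(x,x')\triangleq(x,w(x),x',0).$$

Consider the $d\times m$ matrix fields

$$A\triangleq D\Phi=\begin{pmatrix}I&0\\Dw&0\\0&I\\0&0\end{pmatrix},\qquad S\triangleq\begin{pmatrix}T(Du)R&0\\(Dy)R&0\\0&\varrho(Du)I\\(Du)R&0\end{pmatrix}. \tag{9}$$

For $m=2$, the blocks of size $m-2$ are absent. Each row of $S$ is either a rotated planar gradient or a field that points in an $x'$-direction and does not depend on $x'$. Thus, $S$ is locally integrable and its rows are divergence free. By mollification and dominated convergence,

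$$\int_{\mathbb R^m}S:D\psi=0 \tag{10}$$

for every compactly supported Lipschitz map $\psi\colon\mathbb R^m\to\mathbb R^d$.

By (6), $A^{\mathrm T}S=\varrho(Du)I$. The tangent plane of the graph is $P=A(A^{\mathrm T}A)^{-1}A^{\mathrm T}$. It follows that

$$B\triangleq\frac{SA^{\mathrm T}}{\varrho(Du)} \tag{11}$$

satisfies $BP=B$ and $PB=P$, i.e., $B$ is an oblique projection over $P$.

The factor $t^l$ in (7) cancels in (11). Hence, $P$ and $B$ depend only on $W=Dw\in\mathcal W$, and we denote them by $P_W$ and $B_W$. Different matrices $W$ have different graphs, so the planes $P_W$ are distinct.

*Lemma 10:* Every matrix in $\operatorname{co}(\mathcal G\cup\{B_W:W\in\mathcal W\})$ has rank at least $m$.

*Proof:* The proof is given in Appendix D. ∎

### D. Main Result

*Theorem 11:* Let $m\ge2$, $k\ge2$, $d=m+k+13$, $p>k/(k-1)$, and $\varepsilon\in(0,1)$. There exist a $C^\infty$ integrand $F$ and an integral varifold $V=(\mathcal M,\theta)$ in $\mathbb R^d$ such that:

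1. $F$ satisfies (AC1) and $|F-1|\le\varepsilon$.
2. $\mathcal M$ is the graph of an $\varepsilon$-Lipschitz map over a coordinate $m$-plane. Outside a null set, it has finitely many tangent planes.
3. $V$ is stationary for $F$.
4. The part $V_0=(\mathcal M_0,\theta_0)$ of $V$ over $[0,1]^m$ satisfies
$$|V_0|<\infty,\qquad\|\delta_FV_0\|<\infty,\qquad\|\theta_0\|_{p,\infty}=\infty .$$

*Proof of Properties 1 and 2:* Let $J_W\triangleq\sqrt{\det(I+W^{\mathrm T}W)}$, which is the Jacobian determinant of $\Phi$ where $Dw=W$. By Lemma 10, we may apply Lemma 4 to the pairs $(P_W,B_W)$. We choose $\beta_W>0$ in the permitted interval such that $\varrho(X_W)/(\beta_WJ_W)$ is rational. This gives $F$ with Property 1 and $B_F(P_W)=\beta_WB_W$.

Let $q\in\mathbb N$ be a common denominator of these finitely many rational numbers. We set $\mathcal M\triangleq\Phi(\mathbb R^m)$ and, almost everywhere,

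$$\theta\circ\Phi\triangleq\frac{q\,\varrho(Du)}{\beta_WJ_W}=t^l\,\frac{q\,\varrho(X_W)}{\beta_WJ_W},\qquad W=Dw. \tag{12}$$

Thus, $\theta$ is a positive integer multiple of $t^l$. It is locally integrable because $Du$ is. Property 2 holds by Lemma 9.

*Proof of Property 3:* For $Z\in C^1_c(\mathbb R^d;\mathbb R^d)$, we have

$$\begin{aligned}
\delta_FV(Z)&\overset{(a)}{=}\int_{\mathbb R^m}\beta_WB_W:(DZ\circ\Phi)\,(\theta\circ\Phi)\,J_W\\
&\overset{(b)}{=}q\int_{\mathbb R^m}(SA^{\mathrm T}):(DZ\circ\Phi)\\
&\overset{(c)}{=}q\int_{\mathbb R^m}S:D(Z\circ\Phi).
\end{aligned}\tag{13}$$

Here, $(a)$ is (2) together with the area formula, $(b)$ follows from (11) and (12), and $(c)$ is the chain rule. The map $Z\circ\Phi$ is Lipschitz and has compact support. By (10), the last integral vanishes.

*Proof of Property 4:* The mass is finite by local integrability. Let $\mathcal D\triangleq[0,1]^m$ and $\chi_s\triangleq\min\{1,\operatorname{dist}(\cdot,\mathcal D^c)/s\}$. Applying (10) to $\chi_s\,(Z\circ\Phi)$ gives

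$$\Big|\int\chi_s\,S:D(Z\circ\Phi)\Big|\le\sup\|Z\|\int\|S\|\,\|\nabla\chi_s\| .$$

The last integral stays bounded as $s\to0$. Indeed, $S$ does not depend on $x'$, is integrable over $\mathcal Q$, and is constant for $x$ near $\partial\mathcal Q$. By the calculation in (13), the left-hand side converges to $|\delta_FV_0(Z)|/q$. Hence, $\|\delta_FV_0\|<\infty$.

By (12), Property 3 of Lemma 9, and $J_W\ge1$, we have $\mathscr H^m(\{\theta_0\ge t^L\})\ge\alpha^L$. Thus, $\|\theta_0\|_{p,\infty}^p\ge(\alpha t^p)^L$ for all $L$, and $\alpha t^p>1$. ∎

*Remark 12:* Restricting the sums in (8) to $|\omega|<L$ gives, for the same $F$, integral varifolds over $[0,1]^m$ with finitely many flat faces. Their masses and first variations are bounded uniformly in $L$, whereas $\|\theta\|_{p,\infty}^p\ge(\alpha t^p)^L$. Thus, the estimate fails already for polyhedral surfaces.

*Remark 13:* The second half of the atomic condition requires that an average of stresses over distinct planes have rank greater than $m$. Our integrands violate this requirement. Indeed, by Property 1 of Lemma 9 and integration by parts, $\int_{\mathcal Q}SA^{\mathrm T}$ equals the constant value of $SA^{\mathrm T}$ outside $\mathcal Q$, which has rank $m$.

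## VI. Bounds on Multiplicity and Entropy

### A. The Endpoint Inequality

*Corollary 14:* Let $m\ge2$ and $d\ge m+15$. For each

$$p>1+\frac1{d-m-14},$$

there exist a smooth integrand satisfying (AC1) and a compactly supported integral varifold in $\mathbb R^d$ with finite mass, finite first variation, and $\|\theta\|_{p,\infty}=\infty$. If $d\ge2m+14$, this applies to $p=m/(m-1)$ and to some smaller exponents.

*Proof:* Apply Theorem 11 with $k=d-m-13$. If $d\ge2m+14$, then $k>m$, and hence $k/(k-1)<m/(m-1)$. ∎

Since the norm is infinite, no bound on it in terms of the mass and the first variation can hold. In particular, the question in [7, Remark 1.5] has a negative answer.

### B. Entropy Bounds

If $|V|=1$, then $\theta$ is a probability density with respect to $\mathscr H^m|_{\mathcal M}$. Its $m$-dimensional entropy in the sense of [16] and the associated Rényi entropies are

$$\mathfrak h^m_1(V)\triangleq-\int_{\mathcal M}\theta\log\theta\,\mathrm d\mathscr H^m,\qquad\mathfrak h^m_p(V)\triangleq\frac1{1-p}\log\int_{\mathcal M}\theta^p\,\mathrm d\mathscr H^m\quad(p\neq1).$$

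Consider the scale-invariant inequality

$$\mathfrak h^m_p(V)\ge-m\log\|\delta_FV\|-C(F,p). \tag{14}$$

For $p=0$, it is the bound of [7, Th. 1.1]. For $p=m/(m-1)$, it is the strong form of the endpoint inequality.

*Corollary 15:* Let $m\ge2$ and $p\in[0,\infty)$. Inequality (14) holds for all $d$, all integrands satisfying (AC1), and all varifolds of unit mass and finite first variation if and only if $p\le1$.

*Proof:* Let $p>1$. We choose $d$ large and normalize the mass of the varifold in Corollary 14. Then $\mathfrak h^m_p(V)=-\infty$, and (14) fails.

The converse is a consequence of Theorem 2. Let $\mu\triangleq\theta\mathscr H^m|_{\mathcal M}$ and $\delta\triangleq\|\delta_FV\|$. By (4),

$$\mu(\{\theta>s\})=s\,\mathscr H^m(\{\theta>s\})+\int_s^\infty\mathscr H^m(\{\theta>r\})\,\mathrm dr\le C\Big(\frac{\delta^m}{s}\Big)^{p_F-1}$$

with $C$ depending only on $F$. Setting $s=\delta^me^r$ and integrating over $r>0$, we obtain

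$$\int\max\{0,\log(\theta/\delta^m)\}\,\mathrm d\mu\le\frac{C}{p_F-1}.$$

Thus, $\mathfrak h^m_1(V)$ is well defined in $(-\infty,\infty]$ and satisfies (14). For $p<1$, Jensen's inequality gives $\mathfrak h^m_p(V)\ge\mathfrak h^m_1(V)$. ∎

## VII. Conclusion

We showed that (AC1), which suffices for the anisotropic Michael–Simon inequality, does not suffice for its endpoint form. The failure occurs for smooth integrands and for stationary Lipschitz graphs with integer multiplicity. Furthermore, the best exponent valid for all such integrands tends to one as the codimension grows. In terms of entropy, order one is the largest Rényi order that the first variation always controls.

Several questions remain. We do not know whether the endpoint inequality holds under the full atomic condition or for all convex energies of hypersurfaces. We also did not try to minimize the number of auxiliary coordinates, so the smallest codimension in which the inequality fails is undetermined. Finally, it would be interesting to know whether, for fixed $d$, some exponent $p>1$ is valid for all integrands satisfying (AC1).

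## Appendix A: Proof of Lemma 4

Let $N_i\triangleq B_i-P_i$. By Definition 3, $N_i=P_i^\perp N_iP_i$. The symmetric matrix $G_i\triangleq\frac12(N_i+N_i^{\mathrm T})$ therefore satisfies

$$2P_i^\perp G_iP_i=N_i. \tag{15}$$

The set $\mathcal K$ is compact, so the $m$th singular value has a positive minimum on it. Hence, $\mathcal K$ has an open convex neighborhood $\mathcal K'$ consisting of matrices of rank at least $m$.

Let $\psi\colon\mathbb R\to[0,1]$ be smooth, with $\psi=1$ on $(-\infty,-2]$, $\psi=0$ on $[0,\infty)$, and $|\psi'|\le1$. Let $\kappa\in(0,1)$ be less than half the minimal distance between the $P_i$. On the symmetric matrices, we define

$$\chi_i(P)\triangleq\psi\Big(\kappa\log\frac{\|P-P_i\|}{\kappa}\Big),\qquad\chi_i(P_i)\triangleq1 .$$

This function is smooth, equals $1$ near $P_i$, and vanishes for $\|P-P_i\|\ge\kappa$. It also satisfies $\|P-P_i\|\,\|\nabla\chi_i(P)\|\le\kappa$. Let

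$$F_0(P)\triangleq1+\sum_i\chi_i(P)\,G_i:(P-P_i).$$

By (3) and (15), $B_{F_0}(P_i)=B_i$.

For $P\in\mathcal G$ with $\|P-P_i\|\le\kappa$, we have $F_0(P)=1+O(\kappa)$ and $\nabla F_0(P)=\chi_i(P)G_i+O(\kappa)$, with constants independent of $\kappa$ and $P$. Consequently,

$$B_{F_0}(P)=(1-\chi_i(P))P_i+\chi_i(P)B_i+O(\kappa).$$

At all other $P\in\mathcal G$, we have $B_{F_0}(P)=P$. We can thus fix $\kappa$ so small that $|F_0-1|\le\varepsilon/2$ and the compact set $B_{F_0}(\mathcal G)$ lies in $\mathcal K'$.

Finally, let

$$F\triangleq F_0\Big(1+\sum_i(\beta_i-1)\chi_i\Big).$$

Near $P_i$, we have $F=\beta_iF_0$, which gives Property 2. As $\eta\to0$, $F$ converges to $F_0$ in $C^1$, uniformly in the choice of the $\beta_i$. For small $\eta$, we therefore have $|F-1|\le\varepsilon$ and $B_F(\mathcal G)\subseteq\mathcal K'$. Since $\mathcal K'$ is convex, Property 1 follows. ∎

## Appendix B: Proof of Lemma 6

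*Proof of Property 1:* We have $\Delta\mathcal C=\mathcal C$. Thus, $\phi\mapsto\Delta\phi$ is a bijection between the admissible perturbations that preserves the area in Definition 5.

*Proof of Property 2:* Let $\phi$ be admissible for $(X,X')$ and attain the area $a$. Let $\phi'$ be admissible for $(X',X'')$ and attain the area $a'$. The open triangles on which $X+D\phi=X'$ contain finitely many disjoint squares $b_i+r_i\mathcal Q$ of total area arbitrarily close to $a$. The map

$$\phi(x)+\sum_ir_i\,\phi'\big((x-b_i)/r_i\big)$$

is again a perturbation, because finitely many polygonal subdivisions have a common triangulation. It is admissible for $(X,X'')$ and attains at least the area $a'\sum_ir_i^2$.

*Proof of Property 3:* Write $X'-X''=an^{\mathrm T}$ with $a\in\mathbb R^k$ and a unit vector $n\in\mathbb R^2$. Let $h\colon\mathbb R\to[0,1]$ be the continuous $1$-periodic function with $h(0)=0$, slope $1-\eta$ on $(0,\eta)$, and slope $-\eta$ on $(\eta,1)$. Since $\mathcal C$ is open, there is $\kappa>0$ such that $X\pm\kappa ae_i^{\mathrm T}\in\mathcal C$ for both coordinate vectors $e_1,e_2$. For small $s>0$, let

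$$\phi(x)\triangleq a\,\min\big\{s\,h(n\cdot x/s),\ \kappa\max\{0,\operatorname{dist}(x,\mathcal Q^c)-s\}\big\}.$$

This is a perturbation. Almost everywhere, $X+D\phi$ is one of the matrices $X$, $X'$, $X''$, $X\pm\kappa ae_i^{\mathrm T}$, so $\phi$ is admissible. The minimum is attained by its first argument whenever $\operatorname{dist}(x,\mathcal Q^c)\ge s+s/\kappa$. Hence, the area of $\{X+D\phi=X'\}$ converges to $\eta$ as $s\to0$.

*Proof of Property 4:* The cone $\mathcal C$ constrains each row separately. We can thus pass from $X$ to $X'$ within $\mathcal C$ by changing one row at a time. By Property 2, it suffices to treat one such change, for which $X'-X$ has rank one. For small $s>0$, the matrix $X''\triangleq X-s(X'-X)$ belongs to $\mathcal C$. Property 3 then gives $\gamma(X,X')\ge s/(1+s)$. ∎

## Appendix C: Proof of Lemma 8

Fix a triangulation of $\mathcal Q$ on whose triangles $u_1$ is affine. Let $\mathcal B$ be the union of the closed triangles on which $Du_1\notin\{U,tU\}$. By Theorem 7, $\mathcal B$ has positive distance from $\partial\mathcal Q\cup\bigcup_i\mathcal Q_i$. We refine the triangulation until all triangles have diameter less than this distance. This does not change $\mathcal B$. A triangle is called *active* if it meets $\mathcal B$. Active triangles are disjoint from $\partial\mathcal Q$ and from all $\mathcal Q_i$.

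*Construction:* Let $v\triangleq\frac2kR^{\mathrm T}U^{\mathrm T}u_1$, so that $Dv=T(Du_1)$. For each edge with endpoints $a,b$, let

$$c_{ab}\triangleq(a-b)\cdot(v(a)-v(b)).$$

If an endpoint lies outside $\mathcal B$, the edge belongs to a triangle on which $Dv\in\{R^{\mathrm T},tR^{\mathrm T}\}$. These matrices are skew-symmetric, so $c_{ab}=0$ in this case.

We assign vectors $f_a,g_a\in\mathbb R^6$ to the vertices. For $a\notin\mathcal B$, we set $f_a=g_a=0$. For the vertices in $\mathcal B$, we set $f_a\triangleq(1,s_a,\dots,s_a^5)$ with distinct real numbers $s_a$. Any six or fewer of these vectors are linearly independent.

Every finite planar graph has a vertex of degree at most five. By removing such vertices successively and reversing the order, we can list the vertices in $\mathcal B$ so that each has at most five earlier neighbors. Following this list, we choose $g_b$ such that

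$$f_b\cdot g_b=0,\qquad f_a\cdot g_b=c_{ab}-f_b\cdot g_a\quad\text{for each earlier neighbor }a .$$

These are at most six linear equations with independent coefficient vectors, so a solution exists. As a result,

$$(f_a-f_b)\cdot(g_a-g_b)=-c_{ab} \tag{16}$$

for every edge with both endpoints in $\mathcal B$. For the remaining edges, both sides of (16) vanish. Let $f$ and $g$ be the piecewise affine interpolations of these vertex values, extended by zero outside $\mathcal Q$. They vanish on all triangles that are not active.

We also need a scalar function $h$ that labels the active triangles. On each active triangle, let $h$ be a pyramid that vanishes on the boundary and has its apex over the barycenter. Elsewhere, let $h=0$. We choose the positive heights one after another so that no gradient value of $h$ occurs on two different active triangles. Each choice has to avoid only finitely many heights.

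With $\kappa>0$ so small that $\|Dw_1\|\le\varepsilon$, we define

$$w_1\triangleq\kappa\,(f,g,h),\qquad y_1\triangleq\frac1{2\kappa}\,(g,f,0).$$

These are perturbations that vanish outside $\mathcal R$.

*Proof of Property 1:* On each triangle, the left-hand side of (6) is the constant matrix

$$E\triangleq Dv+\tfrac12\big((Df)^{\mathrm T}Dg+(Dg)^{\mathrm T}Df\big).$$

By (16), each of the three edges satisfies

$$(a-b)^{\mathrm T}E(a-b)=c_{ab}+(f_a-f_b)\cdot(g_a-g_b)=0 .$$

A quadratic form on $\mathbb R^2$ that vanishes in three pairwise nonparallel directions is zero. Thus, $E$ is skew-symmetric. Since $E-Dv$ is symmetric, $E$ is the skew-symmetric part of $Dv=T(Du_1)$, and (5) gives (6). Outside $\mathcal Q$, (6) reduces to $T(U)=R^{\mathrm T}$.

*Proof of Property 2:* Let $\mathcal W$ be the finite set of values that $Dw_1$ takes on sets of positive area. Outside the active triangles, we have $Dw_1=0$, $Dy_1=0$, and $Du_1\in\{U,tU\}$. There, (7) holds with $(X_0,Y_0)\triangleq(U,0)$ and $l\in\{0,1\}$.

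On an active triangle, the last row of $W=Dw_1$ is nonzero almost everywhere and determines the triangle. We let $(X_W,Y_W)$ be the constant value of $(Du_1,Dy_1)$ on that triangle. Then (7) holds with $l=0$. ∎

## Appendix D: Proof of Lemma 10

A matrix in the convex hull has the form

$$K=\sum_{W\in\mathcal W}\lambda_WB_W+H$$

with $\lambda_W\ge0$ and $H$ symmetric positive semidefinite. If all $\lambda_W$ vanish, then $K\in\operatorname{co}\mathcal G$. Its eigenvalues then lie in $[0,1]$ and sum to $m$, so its rank is at least $m$.

Suppose now that some $\lambda_W$ is positive. Since $\mathcal C$ is a convex cone,

$$\bar X\triangleq\sum_{W\in\mathcal W}\frac{\lambda_W}{\varrho(X_W)}X_W\in\mathcal C ,$$

and so $\bar X$ has rank two. Let $\mathcal E$ be the space of vectors $z=(0,0,z',z'')$ with $z'\in\mathbb R^{m-2}$ and $z''\in\mathbb R^k$. For $z\in\mathcal E$, we read off from (9) that

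$$A^{\mathrm T}z=(0,z'),\qquad S^{\mathrm T}z=\big(R^{\mathrm T}(Du)^{\mathrm T}z'',\ \varrho(Du)z'\big).$$

By (11), it follows that $z^{\mathrm T}B_Wz=\|z'\|^2$. It also follows that the first two entries of $B_W^{\mathrm T}z$ form the vector $R^{\mathrm T}X_W^{\mathrm T}z''/\varrho(X_W)$.

Let $z\in\mathcal E$ satisfy $K^{\mathrm T}z=0$. Then

$$0=z^{\mathrm T}Kz=\Big(\sum_W\lambda_W\Big)\|z'\|^2+z^{\mathrm T}Hz .$$

Both terms are nonnegative. Hence, $z'=0$ and, since $H$ is positive semidefinite, $Hz=0$. The first two entries of the equation $K^{\mathrm T}z=0$ now give $\bar X^{\mathrm T}z''=0$. Thus, $\mathcal E\cap\ker K^{\mathrm T}$ has dimension at most $k-2$, and

$$\operatorname{rank}K\ge\dim\mathcal E-(k-2)=m .$$

∎
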